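\documentclass[a4paper,onecolumn,amsmath,amssymb,pra]{revtex4-1}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gt}{\tilde{\gamma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nc}{N_{\mathrm{crit}}}
\begin{document}

\title{Stability boundary of a trapped dipolar Bose gas through the condensation transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the critical atom number of a large trapped dipolar Bose gas below and across the condensation temperature. The derivation uses Hartree-Fock theory with discrete modes and full thermal exchange, and all errors are bounded. Its only input is the zero temperature Gross-Pitaevskii branch, which is assumed to end in a generic way. The thermal depletion law for the critical dipole strength is shown to be asymptotically exact below $T_c$, and its leading correction is found. The law fails near $T_c$, where the condensate becomes unstable by drawing atoms from the thermal cloud. In prolate traps the critical strength then scales as $N^{-2/3}$ at the finite size transition temperature and as $N^{-1/2}$ at the ideal one. Every oblate trap has a double instability at large $N$, which opens at a dipole strength of order $N^{-7/12}$.
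\end{abstract}

\maketitle

\section{Introduction}

Quantum gases with strong dipole-dipole interactions (DDIs) are now made from magnetic atoms \cite{Chomaz} and from polar molecules \cite{Bigagli}. Since dipoles placed head to tail attract, a purely dipolar gas is at best metastable. At zero temperature a condensate of $N_0$ atoms survives up to a dipole strength $F(\lambda)/N_0$, where $F$ depends on the trap aspect ratio $\lambda$ and is computed from the Gross-Pitaevskii (GP) equation \cite{Ronen,Koch}.

At finite temperature the stability boundary is known mainly from numerical work. A semiclassical Hartree study of the normal gas found that the boundary bends back on itself for $\lambda\gtrsim2$, a feature called the double instability \cite{Bisset11}. Bisset, Baillie and Blakie \cite{Bisset12} then resolved the discrete modes and followed the Hartree boundary through $T_c$ for $N=2\times10^5$ atoms. They found that below $T_c$ it is described by the depletion law
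\begin{equation}
C_{\mathrm{dd}}^{\star}(T)\approx F(\lambda)/N_0(T),\label{depl}
\end{equation}
and left thermal exchange as an open problem. Exchange was later included for the normal gas, where it lowers the boundary appreciably \cite{Baillie}. That calculation is semiclassical, and so allows no stable condensate when the interaction is purely dipolar. More recent finite temperature work addresses droplets and supersolids, with the fluctuations treated in a local density approximation \cite{Aybar,Sanchez,Kusch}. For attractive contact interactions there are numerical studies \cite{Houbiers,Bergeman,Davis}, and an analytic estimate based on the response of a uniform gas and ideal density profiles \cite{Mueller}. Rigorous results on trapped thermal gases \cite{DSY,DS} concern systems that do not collapse. We know of no controlled expression for the dipolar boundary at or below $T_c$, and of no calculation of it that keeps both exchange and discrete modes.

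In this work we obtain such an expression, Eq.~(\ref{main}). It holds in both Hartree and Hartree-Fock theory, uniformly for dipole strengths up to nearly $N^{-1/3}$ in trap units. We use it to derive Eq.~(\ref{depl}) with its leading correction, to find what replaces that law near $T_c$, and to locate the onset of the double instability. The supporting estimates are proved in the appendices.

\section{Formalism and zero temperature input}

\subsection{Formalism}

We use units in which $\hbar$, $k_B$, the atomic mass and the mean trap frequency $(\omega_\rho^2\omega_z)^{1/3}$ equal one. The single particle Hamiltonian is
\begin{equation}
H_0=-\tfrac12\nabla^2+\tfrac12\left(\omega_\rho^2\rho^2+\omega_z^2z^2\right),\qquad \lambda=\omega_z/\omega_\rho,
\end{equation}
with ground state energy $e_0=\omega_\rho+\omega_z/2$. The dipoles point along $z$ and there is no contact interaction. The DDI is $CU$, where $C>0$ is $C_{\mathrm{dd}}$ in these units and
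\begin{equation}
U(\br)=\frac{1-3\cos^2\theta}{4\pi r^3},\qquad \hat U(\bk)=\frac{k_z^2}{k^2}-\frac13 .
\end{equation}
An operator $A$ with density $n_A(\x)=A(\x,\x)$ generates the self-energy
\begin{equation}
\Sigma[A]=U*n_A+\xi X[A],\qquad X[A](\x,\x')=U(\x-\x')A(\x,\x').
\end{equation}
Here $\xi=0$ gives Hartree theory and $\xi=1$ gives Hartree-Fock theory. We write $I(A,B)=\tr (A\Sigma[B])$.

A state consists of $N_0$ atoms in a normalized mode $u$, together with a density matrix $\gt\ge0$ on the orthogonal complement $u^\perp$. Let $P=|u\rangle\langle u|$, $Q=1-P$, $w=U*|u|^2$, $d=\langle u,wu\rangle$ and $g=CN_0$. The atom number is $N=N_0+\tr\gt$, and the free energy is
\begin{equation}
\mathcal F=N_0\left[\langle u,H_0u\rangle+\tfrac12gd\right]+\tr H_0\gt+gI(P,\gt)+\tfrac12CI(\gt,\gt)-T\left[\mathsf s(N_0)+\tr\mathsf s(\gt)\right],\label{free}
\end{equation}
with $\mathsf s(x)=(1+x)\ln(1+x)-x\ln x$. All exchange terms are present except that of the mode $u$ with itself.

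Let $f(x)=1/(e^{x/T}-1)$. The ideal saturated cloud $f(H_0)$ produces a large potential $V_T=C(U*n_{f(H_0)})(\mathbf 0)$ at trap center, which we remove by defining
\begin{equation}
\sigma=C\Sigma[\gt]-V_T,\qquad \nu=\mu-V_T,\qquad \alpha=T\ln(1+1/N_0).
\end{equation}
Stationarity of $\Omega=\mathcal F-\mu N$ then reads
\begin{align}
&\gt=f(h)\ \text{on }u^\perp,\qquad h=QHQ,\qquad H=H_0+g\Sigma[P]+\sigma-\nu,\label{eqg}\\
&(H_0+gw+\sigma-\nu-\alpha)u=\xi g\,(N_0-\gt)^{-1}\gt\,wu.\label{equ}
\end{align}
The component of Eq.~(\ref{equ}) along $u$ comes from varying $N_0$. The rest comes from the rotation $\delta u=\phi$, $\delta\gt=-|\gt\phi\rangle\langle u|-\mathrm{H.c.}$, with $\phi\perp u$. For $\xi=0$ these are the equations solved in Ref.~\cite{Bisset12}. For $\xi=1$ they are the Hartree-Fock equations of Appendix A of that paper, apart from the small right side of Eq.~(\ref{equ}), which keeps the theory variational.

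We call a solution \emph{stable} if the second variation of $\mathcal F$ is non-negative for all variations that conserve $N$, including those that break the cylindrical symmetry.

\subsection{The zero temperature branch}\label{sec:GP}

The GP equation is
\begin{equation}
(H_0+gw)u=\eps u,\qquad \|u\|=1.\label{GP}
\end{equation}
Its fluctuation operators are $L_-=H_0+gw-\eps$ and $L_+=L_-+2gX[P]$. Let $\Lambda$ be the lowest eigenvalue of $QL_+Q$ on $u^\perp$. The oscillator ground state at $g=0$ continues to a unique smooth family of solutions for as long as $\Lambda>0$. The end of this family defines $F=F(\lambda)$. Since the ground state of $L_-$ is nondegenerate, $u$ remains that ground state, and $L_-$ is strictly positive on $u^\perp$. We make one assumption.

\medskip\noindent\textbf{(G)} \emph{$F$ is finite and the family ends generically. That is, it is the part $0\le s<1$ of a smooth curve $(g,u,\eps)(s)$ of solutions that continues past $s=1$; the linearization of Eq.~(\ref{GP}) in $(g,u,\eps)$ is onto at $s=1$ among real functions with the symmetry of the trap; and $\Lambda(s)/(1-s)$ lies between positive constants near $s=1$.}\medskip

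This describes the two endings seen numerically \cite{Ronen}: a fold at which an axially symmetric mode softens, and the softening of an angular roton. We do not prove (G). It concerns only $T=0$, and is not needed for statements about the part $g\le F'$ of the branch with $F'<F$. For $s\le1$ we regard $\eps$ as a function of $g$, and put $\eps_F=\eps(F)$.

Two properties of the branch will be used. Differentiating Eq.~(\ref{GP}) gives $\partial_gu=-(QL_+Q)^{-1}Qwu$. With $M=\langle Qwu,(QL_+Q)^{-1}Qwu\rangle\ge0$ it follows that $\partial_gd=-4M$ and $\partial_g\eps=d-2gM$. Therefore
\begin{equation}
\eps(g)\le e_0+\eps_1g,\qquad \eps_1=\eps'(0)=\frac{\Theta(\sqrt\lambda)}{(2\pi)^{3/2}},\label{concave}
\end{equation}
where
\begin{equation}
\Theta(\kappa)=\int_0^1\frac{\kappa^2x^2\,dx}{1+(\kappa^2-1)x^2}-\frac13
\end{equation}
is the mean of $\hat U$ over the Fourier transform of a Gaussian whose ratio of radial to axial width is $\kappa$. It increases from $-1/3$ to $2/3$ and vanishes at $\kappa=1$. The same derivatives show that $\|\partial_su\|+|\partial_s\eps|\lesssim|\partial_sg|/\Lambda$. The tangent to the curve does not vanish, so $\partial_sg\gtrsim\Lambda\gtrsim1-s$, and hence
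\begin{equation}
|\eps(g)-\eps_F|\lesssim\sqrt{F-g}.\label{sqrt}
\end{equation}

\section{Results}

\subsection{Critical atom number}\label{sec:main}

Fix $\lambda$, an exponent $0<\delta<1/4$, and any $\alpha_{\max}>0$. We consider states with $\alpha\le\alpha_{\max}$, that is $N_0\gtrsim T$. These begin in the normal phase, where $N_0\approx T/\alpha_{\max}$ is an ordinary thermal occupation. Constants in $O(\cdot)$ and $\lesssim$ depend only on the three fixed quantities. Define
\begin{equation}
\eta=CT^{1+\delta},\qquad \mathcal R=T^{1+\delta}+CT^{3+\delta},\qquad \Phi(g)=\frac gC+\zeta(2)T^2\left[\eps(g)-\frac{CT}{g}\right],
\end{equation}
\begin{equation}
b=\frac{S\,\Theta(\lambda)}{(2\pi)^{3/2}},\qquad S=\sum_{\ell,m\ge1}\frac{1}{\ell^2m^{3/2}}\left[1-\left(\frac{\ell}{\ell+m}\right)^{3/2}\right]\approx3.09 .
\end{equation}

\noindent\textbf{Main result.} \emph{Assume (G). There are constants $T_0,\eta_0,K>0$ such that the following hold for $T\ge T_0$, $0<\eta\le\eta_0$ and $\xi=0$ or $1$.}

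\emph{(i) Equations (\ref{eqg}) and (\ref{equ}) have a smooth, locally unique branch of solutions, running from $\alpha=\alpha_{\max}$ to beyond $s=1$. On it $(CN_0,u,\nu+\alpha)$ is within $O(\eta)$ of the GP solution $(g,u,\eps)(s)$, with $CN_0=g(s)$ exactly away from the end point. The atom number is}
\begin{equation}
N=\zeta(3)T^3+bCT^{7/2}+\Phi+O(\mathcal R),\label{eos}
\end{equation}
\emph{with $\Phi$ evaluated at $g(s)$ and $\eps(s)$.}

\emph{(ii) Where $\Lambda(s)\ge K\eta$, the solution is stable if and only if $dN/dN_0\ge0$ along the branch. Where $\Lambda(s)\le-K\eta$ it is unstable.}

\emph{(iii) The largest atom number of a stable solution on the branch is}
\begin{equation}
\boxed{\;\Nc=\zeta(3)T^3+bCT^{7/2}+\max_{0<g\le F}\left\{\frac gC+\zeta(2)T^2\left[\eps(g)-\frac{CT}{g}\right]\right\}+O(\mathcal R).\;}\label{main}
\end{equation}
\emph{Every $N$ between the value at $\alpha_{\max}$ and $\Nc-O(\mathcal R)$ is attained by a stable solution.}\medskip

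As in Ref.~\cite{Bisset12}, $\Nc$ refers to the branch reached continuously from the normal gas. The parameter $\xi$ does not appear in Eq.~(\ref{main}), so exchange moves the boundary by at most $O(\mathcal R)$. This contrasts with the normal gas at $C\sim N^{-1/6}$, where exchange acts at leading order \cite{Baillie}. Part (i) is proved in Appendix~\ref{app:branch}, and parts (ii) and (iii) in Sec.~\ref{sec:locate}.

\subsection{Comparison to previous calculations}

The individual terms of Eq.~(\ref{eos}) have known limits, which provide checks. For $g\to0$ the term $\zeta(2)e_0T^2$ gives the finite size shift from $T_c^0=[N/\zeta(3)]^{1/3}$ to $T_{c,FS}$ \cite{Dalfovo}. The growth of $\zeta(2)T^2\eps$ with $N_0$ is the non-saturation of the thermal cloud, known for large repulsive condensates \cite{Dalfovo,Tammuz}. The term $bCT^{7/2}$ gives
\begin{equation}
\frac{\delta T_c}{T_c^0}=-\frac32\,\frac{4S}{3\zeta(3)}\,\Theta(\lambda)\,\frac{a_{\mathrm{dd}}}{\lambda_{\mathrm{dB}}},\qquad a_{\mathrm{dd}}=\frac{C}{12\pi},\quad \lambda_{\mathrm{dB}}=\sqrt{2\pi/T}.
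\end{equation}
This is the first order dipolar shift of Glaum \textit{et al.}~\cite{Glaum} (see also \cite{Krstajic}), and $4S/3\zeta(3)\approx3.43$ is the coefficient found for contact interactions \cite{Giorgini}. What is new here is that these terms combine with the full GP branch, up to its collapse and with a uniform error, to determine the stability boundary.

\subsection{Mechanical stability}

\subsubsection{Locating the stability boundary}\label{sec:locate}

Appendix~\ref{app:hess} treats variations at fixed $N_0$. It shows that the second variation of $\Omega$ is positive definite on them if $\Lambda\ge K\eta$, and that a variation conserving $N$ lowers $\mathcal F$ if $\Lambda\le-K\eta$. It remains to include transfer of atoms to and from the mode $u$. We use a turning point argument of the Vakhitov-Kolokolov type \cite{VK}.

For $\Lambda\ge K\eta$, let $\Omega(N_0,\mu)$ be the value of $\Omega$ at its stationary point in $(u,\gt)$, and let subscripts $0$ and $\mu$ denote derivatives. Then
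\begin{equation}
\Omega_\mu=-N,\qquad \Omega_0=\langle u,(H_0+gw+\sigma)u\rangle-\nu-\alpha .
\end{equation}
Positivity at fixed $N_0$ gives $\Omega_{\mu\mu}<0$. By Eq.~(\ref{dnu}), $\Omega_{0\mu}=-1+O(\eta/\Lambda)$, which is negative if $K$ is large. Minimizing the second variation over all variations with $\delta N=0$ and $\delta N_0=1$ leaves $\Omega_{00}-\Omega_{0\mu}^2/\Omega_{\mu\mu}$. The branch is the curve $\Omega_0=0$, along which
\begin{equation}
\frac{dN}{dN_0}=\frac{\Omega_{\mu\mu}}{\Omega_{0\mu}}\left(\Omega_{00}-\frac{\Omega_{0\mu}^2}{\Omega_{\mu\mu}}\right).
\end{equation}
The prefactor is positive, and this proves (ii).

By (ii) and (G), stable solutions have $s\le1+O(\eta)$. Near $s=1$ a change of $O(\eta)$ in $s$ changes $\Phi$ by $O(\eta/C+\eta T^2)=O(\mathcal R)$. Equation (\ref{eos}) therefore bounds $\Nc$ from above by Eq.~(\ref{main}). For the same reason the maximum of $N$ over the part $\Lambda\ge K\eta$ is also given by Eq.~(\ref{main}). The omitted range $\alpha>\alpha_{\max}$ does not matter, because $\Phi$ is smaller there than at $\alpha_{\max}/2$ by an amount of order $T^2$. Each value between the initial $N$ and this maximum is first reached at a point with $dN/dN_0\ge0$, which is stable. This proves (iii).

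The mechanism can be read from
\begin{equation}
\frac{d\Phi}{dN_0}=1+\zeta(2)T^2\left[C\eps'(g)+\frac{T}{N_0^2}\right].
\end{equation}
Where $\eps'<0$, an atom entering the condensate lowers the chemical potential, so the thermal cloud gives up further atoms. The cloud releases $\zeta(2)T^2$ atoms per unit of chemical potential. Once $CT^2\gtrsim1$ this feedback can run away well before $g$ reaches $F$.

\subsubsection{Stability below $T_c$}

Let $0<T/T_c^0<1$ be fixed as $N\to\infty$, and let $N_0^{\mathrm{NI}}=N-\zeta(3)T^3$. Equation (\ref{main}) allows $\Nc=N$ only for $C\sim T^{-3}$. By Eq.~(\ref{sqrt}),
\begin{equation}
\Phi(g)\le\Phi(F)-(F-g)/C+O\big(T^2\sqrt{F-g}\big),\label{nearF}
\end{equation}
so the maximum exceeds $\Phi(F)$ by at most $O(CT^4)=O(T)$. The critical coupling is therefore
\begin{equation}
C^\star=\frac{F(\lambda)}{N_0^{\mathrm{NI}}-\zeta(2)\eps_FT^2+O(N^{(1+\delta)/3})}.\label{below}
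\end{equation}
For a state with $N=\Nc-O(\mathcal R)$, Eq.~(\ref{nearF}) also gives $F-g=O(T^{-2+\delta})$, that is
\begin{equation}
C^\star N_0=F(\lambda)\left[1+O(N^{-(2-\delta)/3})\right].
\end{equation}
The depletion law is thus asymptotically exact. With the ideal condensate number it has a relative error of order $N^{-1/3}$, proportional to $\eps_F$. With the self-consistent number that error is removed. This is consistent with Ref.~\cite{Bisset12}, where the two versions were compared and the second was markedly better at $\lambda=8$.

\subsubsection{Stability near $T_c$ in prolate traps}

For $\lambda<1$ both $\eps_1$ and $b$ are negative. Put $y=\zeta(2)|\eps_1|CT^2$. Equation (\ref{concave}) gives
\begin{equation}
\Phi\le\zeta(2)e_0T^2-(y-1)N_0-\zeta(2)T^3/N_0,
\end{equation}
with equality up to $O(g^2T^2)$. Suppose $y-1$ is bounded below by a positive constant. The right side is then largest at $N_0=[\zeta(2)T^3/(y-1)]^{1/2}$, where $g^2=O(CT)$ and so $g^2T^2=O(\mathcal R)$. Hence
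\begin{equation}
\Nc=\zeta(3)T^3+\zeta(2)e_0T^2-|b|CT^{7/2}-2\sqrt{\zeta(2)(y-1)T^3}+O(\mathcal R).\label{prolate}
\end{equation}
This expression is fully explicit and does not contain $F$. At the boundary $CN_0\to0$, so the condensate holds a vanishing fraction of the atoms that Eq.~(\ref{depl}) would allow.

To pass to fixed $N$ we measure the temperature by
\begin{equation}
x=\frac{N-\zeta(3)T^3}{\zeta(2)T^2}-e_0 .
\end{equation}
Thus $x=0$ at $T_{c,FS}$, $x=-e_0$ at $T_c^0$, and $x>0$ below $T_{c,FS}$. For fixed $x$ with $\alpha_{\max}>|x|$, and $N\to\infty$,
\begin{equation}
C^\star\simeq
\begin{cases}
\dfrac{1}{\zeta(2)T^2}\,\displaystyle\sup_{0<g\le F}\frac{g}{x+e_0-\eps(g)}, & x\ge0,\\[3ex]
\dfrac{\zeta(2)|x|}{|b|\,T^{3/2}}, & x<0 .
\end{cases}\label{cross}
\end{equation}
For $x>0$ this follows from Eq.~(\ref{main}) with $CT^2$ held fixed, since then $(\Nc-N)/\zeta(2)T^2$ tends to $\sup_g[g/\zeta(2)CT^2+\eps(g)-e_0]-x$. For $x=0$ that limit is positive when $y<1$, while Eq.~(\ref{prolate}) gives $\Nc<N$ when $y>1$. For $x<0$ it follows from Eq.~(\ref{prolate}), whose square root is $o(T^2)$. In particular,
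\begin{equation}
C^\star(T_{c,FS})\simeq\frac{(2\pi)^{3/2}}{\zeta(2)|\Theta(\sqrt\lambda)|}\left[\frac{\zeta(3)}{N}\right]^{2/3},\qquad
C^\star(T_c^0)\simeq\frac{(2\pi)^{3/2}\zeta(2)e_0}{S|\Theta(\lambda)|}\left[\frac{\zeta(3)}{N}\right]^{1/2}.
\end{equation}
These formulas quantify the residual stability at the transition seen in Ref.~\cite{Bisset12}, which is absent from the semiclassical theories \cite{Bisset11,Baillie}. Both couplings lie far below $C\sim1/T$, the scale at which the estimate of Ref.~\cite{Mueller} places the meeting of the collapse and condensation lines for contact interactions.

\subsection{Double instability in oblate traps}

For $\lambda>1$ both $\eps_1$ and $b$ are positive. The maximum $\eps_m$ of $\eps(g)$ on $[0,F]$ therefore exceeds $e_0$, and the largest $g$ at which it is attained, $g_m$, is positive. By compactness, $\max_g[\eps(g)+\vartheta g]=\eps_m+\vartheta g_m+o(\vartheta)$ as $\vartheta\to0^+$. Taking $\vartheta=1/\zeta(2)CT^2$ in Eq.~(\ref{main}), we find for $CT^2\to\infty$
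\begin{equation}
\Nc=\zeta(3)T^3+\zeta(2)\eps_mT^2+\left[\frac{g_m}{C}+bCT^{7/2}\right][1+o(1)].\label{oblate}
\end{equation}
Both $\mathcal R$ and the term $CT^3/g_m$ are $o(CT^{7/2})$ here. For $C\lesssim T^{-2}$, the trial value $g=g_m$ shows that $\Nc$ exceeds the first two terms by at least a multiple of $T^2$. So $\Nc$ has a minimum as a function of $C$. Stronger dipoles reduce the number of atoms that the condensate can hold, but increase the number that the thermal cloud can hold.

At fixed $N$, let $\Delta=N-\zeta(3)T^3-\zeta(2)\eps_mT^2$ be a fixed multiple of $T^{7/4}$. If $\Delta<2\sqrt{bg_m}\,T^{7/4}$, the gas is stable for all $C$ up to any fixed multiple of $T^{-3/2}$ (with $\alpha_{\max}$ chosen accordingly). If $\Delta>2\sqrt{bg_m}\,T^{7/4}$, it loses stability at $C_-$ and regains it at $C_+$, where
\begin{equation}
C_\pm\simeq\frac{\Delta\pm\sqrt{\Delta^2-4bg_mT^{7/2}}}{2bT^{7/2}} .
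\end{equation}
The unstable interval opens at
\begin{equation}
C_n\simeq\sqrt{\frac{g_m}{b}}\left[\frac{\zeta(3)}{N}\right]^{7/12},\qquad
\frac{T_n}{T_c^0}=1-\frac{\zeta(2)\eps_m}{3\zeta(3)T_c^0}-\frac{2\sqrt{bg_m}+o(1)}{3\zeta(3)(T_c^0)^{5/4}} .
\end{equation}
The double instability, previously seen for $\lambda\gtrsim2$ \cite{Bisset11,Bisset12,Baillie}, therefore occurs for every $\lambda>1$ once $N$ is large enough, with exchange and discrete modes both included. For $\lambda\le1$ we have $b\le0$, and the explicit part of Eq.~(\ref{main}) decreases with $C$. The threshold aspect ratio for this effect is thus exactly one.

\section{Conclusions}

We have reduced the finite temperature stability boundary of a large trapped dipolar Bose gas to a maximization over zero temperature GP states. The resulting formula establishes the depletion law below $T_c$, shows how it fails within a relative distance of order $N^{-1/3}$ from $T_c$, and locates the onset of the double instability. Thermal exchange does not affect any of these terms.

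The results have limits. They rely on (G) at the end of the GP branch. They require $CT^{1+\delta}\ll1$, and so do not reach the upper boundary at $C\sim N^{-1/6}$ \cite{Baillie}. We have not evaluated the error constants, and the expansion parameters decrease slowly with $N$, so we claim no particular accuracy at $N=2\times10^5$. Finally, the boundary is a mean-field spinodal, with pairing and thermal activation left out. Heuristically, the free energy scale associated with the square root in Eq.~(\ref{prolate}) is $T$, so number fluctuations should round that term. A classical field treatment would be the natural way to study this, and also the regime $CT\sim1$.

\appendix

\section{Operator estimates}\label{app:est}

Put $a=1/4-\delta/2$ and $a'=3/4+\delta/4$, so that $a+a'<1$. For Hermitian operators we use the norms
\begin{equation}
\|Z\|_V=\|H_0^{-a}ZH_0^{-a}\|,\qquad \|A\|_\rho=\|H_0^{a'}AH_0^{a'}\|,\qquad \|A\|_*=\|H_0^{1/2}AH_0^{1/2}\|_{\mathrm{HS}},
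\end{equation}
where HS denotes the Hilbert-Schmidt norm. The letter $c$ stands for small positive constants. We write $f(H_0)=\sum_te^{-tH_0}$, where $t$ runs over $\ell/T$ with $\ell=1,2,\dots$. Mehler's formula is
\begin{equation}
e^{-tH_0}(\x,\x')=n_t\big(\tfrac{\x+\x'}{2}\big)E_t(\x-\x'),\qquad E_t(\br)=e^{-\sum_i\omega_i^2v_ir_i^2/2}\le e^{-r^2/2t}.\label{mehler}
\end{equation}
Here $n_t$ is a Gaussian with variances $v_i=\coth(\omega_it/2)/2\omega_i$ and integral $z_t=\prod_i[2\sinh(\omega_it/2)]^{-1}\le t^{-3}$. For $t\le1$,
\begin{equation}
z_t=t^{-3}[1+O(t^2)],\qquad v_i=(\omega_i^2t)^{-1}[1+O(t^2)],\qquad \|n_t\|_p\lesssim t^{-3/2-3/2p}.\label{smallt}
\end{equation}
For $t\ge1$, $z_t$ and $\|n_t\|_p$ are $O(e^{-t})$.

\subsection{Self-energy}

If $A=\sum_jA_j|\psi_j\rangle\langle\psi_j|\ge0$, then $\langle\phi,X[A]\phi\rangle=\sum_jA_j\langle\psi_j^*\phi,U*(\psi_j^*\phi)\rangle$. Since $|\hat U|\le1$,
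\begin{equation}
\pm X[A]\le n_A\qquad(A\ge0).\label{Xn}
\end{equation}
A general $A$ is a difference of two positive operators, each at most $\|A\|_\rho H_0^{-2a'}$. The density of $H_0^{-2a'}$ is proportional to $\int_0^\infty t^{2a'-1}n_t\,dt$. By Eq.~(\ref{smallt}) it lies in $L^\infty$ and in $L^p$ with $p=4/\delta$. Thus $\|X[A]\|\lesssim\|A\|_\rho$. Convolution with $U$ is bounded on $L^p$ by the Calder\'on-Zygmund theorem \cite{Stein}. The H\"older and Sobolev inequalities give $|W|\lesssim\|W\|_pH_0^{3/2p}$ for any potential $W$. Hence
\begin{equation}
\pm\Sigma[A]\lesssim\|A\|_\rho H_0^{\delta},\qquad\text{and so}\qquad\|\Sigma[A]\|_V\lesssim\|A\|_\rho .\label{E1}
\end{equation}

In momentum space, both parts of $I(A,B)$ are bounded by a multiple of $\int d\bk\int d\bp\,|\hat A(\bp+\bk,\bp)|\int d\bp'\,|\hat B(\bp'+\bk,\bp')|$. The integral $\int d\bp\,(1+p^2)^{-1}(1+|\bp+\bk|^2)^{-1}$ is bounded uniformly in $\bk$, so the Cauchy-Schwarz inequality gives
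\begin{equation}
|I(A,B)|\lesssim\|A\|_*\|B\|_* .\label{E2}
\end{equation}

\subsection{Field of the ideal cloud}

Let $\sigma_T=C\Sigma[f(H_0)]-V_T$. We show that
\begin{equation}
\|\sigma_T\|_V\lesssim\eta.\label{E3}
\end{equation}
The terms with $t\ge1$ contribute $O(CT)$. For $t\le1$, Fourier transformation gives
\begin{equation}
|U*n_t(\x)-U*n_t(\mathbf0)|\lesssim t^{-3/2}\min(1,t|\x|^2)\le t^{-3/2}(t|\x|^2)^{2a},
\end{equation}
and $|\x|^{4a}\lesssim H_0^{2a}$ by operator monotonicity.

For the exchange term $X_t=X[e^{-tH_0}]$, Eq.~(\ref{Xn}) gives $\pm X_t\lesssim t^{-3/2}$. A second bound follows by inserting $2\phi(\x)\phi(\x')=\phi(\x)^2+\phi(\x')^2-[\phi(\x)-\phi(\x')]^2$ in $\langle\phi,X_t\phi\rangle$, for real $\phi$. The last term contributes at most a multiple of $t^{-3/2}\|\nabla\phi\|^2\int r^2|U|E_t\,d\br\lesssim t^{-1/2}\|\nabla\phi\|^2$. The other two give the expectation of the potential
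\begin{equation}
\int d\br\,U(\br)E_t(\br)\,n_t(\x-\br/2)=n_t(\x)\,\Theta\big(1+O(t^2)\big)+O\big(t\|\nabla\nabla n_t\|_\infty\big)=O(t^{1/2}),
\end{equation}
where the term linear in $\br$ has dropped out by parity, and we used $\Theta(1)=0$. Thus $\pm X_t\lesssim t^{-3/2}(tH_0)$. Complex interpolation between the two bounds gives $\pm X_t\lesssim t^{-3/2}(tH_0)^{2a}$. Equation (\ref{E3}) follows from $\sum_tt^{-3/2+2a}=\zeta(1+\delta)T^{1+\delta}$.

\subsection{Thermal response}

Consider a convex set of operators $Z$ on which $\|Z\|_V\lesssim1$ and $H_Z=H_0+Z\ge c$. Since $2a<1$, $H_Z$ and $H_0$ bound each other up to constants, and so do their powers between $0$ and $1$. Hence $H_0^{-a}H_Z^a$ and $H_0^aH_Z^{a-1}$ are bounded. The resolvent identity
\begin{equation}
H_0^{1-a}H_Z^{a-1}=H_0^{-a}H_Z^a-(H_0^{-a}ZH_0^{-a})H_0^aH_Z^{a-1}
\end{equation}
shows that its left side is bounded too. By operator monotonicity so is $H_0^{a'}H_Z^{-a'}$. It follows that $\|H_0^{a'}e^{-\tau H_Z}H_0^a\|\lesssim\tau^{-a-a'}e^{-c\tau}$. Duhamel's formula for the first variation now gives
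\begin{equation}
\|\delta f(H_Z)\|_\rho=\Big\|\sum_t\int_0^td\tau\,e^{-\tau H_Z}\,\delta Z\,e^{-(t-\tau)H_Z}\Big\|_\rho
\lesssim\|\delta Z\|_V\sum_tt^{1-2(a+a')}e^{-ct}\lesssim T\|\delta Z\|_V .\label{E4}
\end{equation}
Higher variations contain further integrable factors $\tau^{-2a}$ and are also $O(T)$. Integrating from $Z=0$ gives $\|f(H_Z)-f(H_0)\|_\rho\lesssim T$.

\section{Solution of the self-consistent equations}\label{app:branch}

\subsection{Construction of the branch}

We work with real quantities that have the symmetry of the trap. The mode $u$ lies in the domain $\mathcal D$ of $H_0^{1-a}$, and Eq.~(\ref{equ}) is read in the space $\mathcal D'$ with norm $\|H_0^{-a}\,\cdot\,\|$. Since $\mathcal D$ embeds in the Sobolev algebra $H^{3/2+\delta}$, both $u$ and $w$ are bounded, and $\|P\|_\rho\lesssim1$. We take $(g,u,\nu+\alpha)$ in a small fixed neighborhood of the GP curve, and $\sigma$ in a small fixed ball of $\|\cdot\|_V$. Local uniqueness refers to this set.

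On the GP curve, with $\sigma=0$,
\begin{equation}
h=Q\left[(1-\xi/2)L_-+(\xi/2)L_++\alpha\right]Q\ge\alpha+c\quad\text{on }u^\perp,\label{gap}
\end{equation}
up to and slightly beyond $s=1$. This bound persists in the neighborhood. Write $h+P=H_0+Z$, where
\begin{equation}
Z=g\Sigma[P]+\sigma-\nu-|Hu\rangle\langle u|-|u\rangle\langle Hu|+(\langle u,Hu\rangle+1)P .\label{Z}
\end{equation}
This operator has $\|Z\|_V\lesssim1$ and depends smoothly on $(g,u,\nu,\sigma)$. Equation (\ref{eqg}) becomes
\begin{equation}
\sigma=\sigma_T+C\Sigma[A],\qquad A=\gt-f(H_0)=f(H_0+Z)-f(H_0)-f(1)P .\label{fix}
\end{equation}
By Eq.~(\ref{E4}), $A$ and its derivatives are $O(T)$ in $\|\cdot\|_\rho$. By Eqs.~(\ref{E1}) and (\ref{E3}), Eq.~(\ref{fix}) is then a contraction with constant $O(CT)$. It has a unique solution $\sigma(g,u,\nu)$, with $\|\sigma\|_V\lesssim\eta$ and derivatives of order $CT$.

Since $xf(x)$ decreases and $N_0=f(\alpha)$, Eq.~(\ref{gap}) gives
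\begin{equation}
\gt\le qN_0,\qquad q=\frac{\alpha_{\max}}{\alpha_{\max}+c}<1 .\label{q}
\end{equation}
The right side of Eq.~(\ref{equ}) equals $\xi C(1-\gt/N_0)^{-1}\gt wu$, and is therefore $O(CT)$. Equation (\ref{equ}) is thus the GP equation for $(u,\eps=\nu+\alpha)$ with a perturbation of size $O(\eta)$ in $\mathcal D'$. The derivatives of the perturbation in $u$ and $\eps$ are $O(\eta)$, and so is its derivative in $g$ when $g$ is bounded away from zero.

Away from $s=1$ the GP linearization at fixed $g$ has a uniformly bounded inverse, and the implicit function theorem gives a unique solution within $O(\eta)$ of the GP one. Near $s=1$ we include $g$ among the unknowns. The linearization is then onto by (G), and the solutions again form a single smooth curve within $O(\eta)$ of the GP curve. Local uniqueness joins the two pieces.

For Sec.~\ref{sec:locate} we also solve, at given $N_0$ and $\nu$, only the part of Eq.~(\ref{equ}) orthogonal to $u$. At a point of the branch its linearization is $QL_+Q+O(\eta)$, with inverse $O(1/\Lambda)$ when $\Lambda\ge K\eta$. It depends on $\nu$ only through the perturbation. Hence
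\begin{equation}
\|\partial_\nu u\|_{\mathcal D}+\|\partial_\nu\sigma\|_V\lesssim\eta/\Lambda .\label{dnu}
\end{equation}

\subsection{Atom number}

We have $N=N_0+\tr f(H_0+Z)-f(1)$, where $f(1)\le T$. On the branch, Eq.~(\ref{equ}) shows that $\|Hu\|\lesssim1$. So $Z-\sigma$ is a bounded operator, and the terms of finite rank in Eq.~(\ref{Z}) have bounded trace norm. We expand the trace to first order in $Z$.

\textit{Remainder.} With $H_\vartheta=H_0+\vartheta Z$ and $0\le\vartheta\le1$, the second derivative of $\tr f(H_\vartheta)$ is
\begin{equation}
\sum_tt\int_0^td\tau\,\tr\big(e^{-\tau H_\vartheta}Ze^{-(t-\tau)H_\vartheta}Z\big).
\end{equation}
At fixed $H_\vartheta$ this is a positive quadratic form in $Z$, so $\sigma$ and $Z-\sigma$ may be estimated separately. For an operator bounded by $\pm H_0^k$ with $0\le k<1$, and $\tau\le t/2$, the trace is at most a multiple of
$\|H_\vartheta^ke^{-\tau H_\vartheta}\|\tr(H_\vartheta^ke^{-(t-\tau)H_\vartheta})\lesssim\tau^{-k}t^{-3-k}e^{-ct}$.
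The range $\tau\ge t/2$ is symmetric. The form is thus bounded by a multiple of $\sum_tt^{-1-2k}e^{-ct}$. Taking $k=0$ for $Z-\sigma$ and $k=2a$ for $\sigma$, the remainder is $O(T\ln T+\eta^2T^{2-2\delta})=O(\mathcal R)$.

\textit{Terms other than $\sigma_T$.} Equation (\ref{smallt}) gives
\begin{equation}
\tr f(H_0)=\zeta(3)T^3+O(T\ln T),\qquad -\tr f'(H_0)=\sum_ttz_t=\zeta(2)T^2+O(T).
\end{equation}
Since $|f'(x)|\le T/x^2$, the terms of finite rank contribute $O(T)$. So does $\tr(f'(H_0)\Sigma[P])=\langle u,\Sigma[f'(H_0)]u\rangle$, by Eq.~(\ref{E1}). The same equation bounds the contribution of $C\Sigma[A]$ by a multiple of $CT\tr(|f'(H_0)|H_0^\delta)\lesssim CT^{3+\delta}$.

\textit{The term $\sigma_T$.} A normalized Gaussian with variances $v$ produces the central potential $j(v)=\Theta(\sqrt{v_\rho/v_z})/(2\pi)^{3/2}v_\rho\sqrt{v_z}$. Let $v$ and $v'$ be the variances at $t$ and $t'$. Equation (\ref{mehler}) gives exactly
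\begin{equation}
\tr f'(H_0)\sigma_T=C\sum_{t,t'}tz_tz_{t'}\left[j(v')-j(v+v')-\frac{\xi\,\Theta(\kappa')}{(2\pi)^{3/2}(v_\rho+v_\rho')\sqrt{v_z+v_z'}}\right],
\end{equation}
with $\kappa'^2=\lambda^2(v_z+v_z')/(v_\rho+v_\rho')$. We replace $z_t$ and $v_i$ by their leading forms in Eq.~(\ref{smallt}). Then $\kappa'=1$ and the exchange term vanishes. The summand becomes
\begin{equation}
\frac{\Theta(\lambda)}{(2\pi)^{3/2}}\,\frac{1}{t^2t'^{3/2}}\left[1-\left(\frac{t}{t+t'}\right)^{3/2}\right],
\end{equation}
whose sum is $bT^{7/2}$. Both the exact and the approximate summands are $O(t^{-2}t'^{-3/2})$ for all $t,t'$. For $t,t'\le1$ their difference is smaller by a factor $O(t^2+t'^2)$. The error in the sum is therefore $O(T^3)$.

Collecting terms,
\begin{equation}
N=N_0+\zeta(3)T^3+\zeta(2)T^2\nu+bCT^{7/2}+O(\mathcal R).
\end{equation}
Inserting $\nu=\eps(s)-\alpha+O(\eta)$, $\alpha=T/N_0+O(1/T)$ and $N_0=g(s)/C+O(\eta/C)$ yields Eq.~(\ref{eos}).

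\section{Second variation at fixed condensate number}\label{app:hess}

A general variation at fixed $N_0$ is
\begin{equation}
u\to e^{\vartheta J}u,\qquad \gt\to e^{\vartheta J}(\gt+\vartheta B)e^{-\vartheta J},\qquad J=|\phi\rangle\langle u|-|u\rangle\langle\phi| ,
\end{equation}
where $\phi=\phi_1+i\phi_2\perp u$ and $B$ is Hermitian on $u^\perp$. No symmetry is imposed. With dots for $\vartheta$ derivatives at zero,
\begin{align}
\dot P&=|\phi\rangle\langle u|+\mathrm{H.c.},\qquad \dot{\gt}=B-\big(|\gt\phi\rangle\langle u|+\mathrm{H.c.}\big),\\
\ddot{\gt}&=2\langle\phi,\gt\phi\rangle P-\big(2|B\phi\rangle\langle u|+|\phi\rangle\langle\gt\phi|+\mathrm{H.c.}\big).
\end{align}
In the eigenbasis of $h$ the entropy contributes
\begin{equation}
\mathcal E(B)=\sum_{j,k}|B_{jk}|^2\frac{h_j-h_k}{f(h_k)-f(h_j)}\ge\frac1T\sum_{j,k}|B_{jk}|^2h_jh_k\gtrsim\frac{\|B\|_*^2}{T},\label{ent}
\end{equation}
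where we used $|f'(x)|\le T/x^2$ and Eq.~(\ref{gap}). We add the variation of $u$ at frozen $\gt$, the variation of $\gt$ at frozen $u$, and the cross term. With $\langle u,Hu\rangle=\alpha+\xi gd$ and $\|\phi\|_1=\|H_0^{1/2}\phi\|$, the result is
\begin{align}
\ddot\Omega&=\mathcal E(B)+2N_0\big[\langle\phi_1,L_+\phi_1\rangle+\langle\phi_2,L_-\phi_2\rangle\big]-2\langle\phi,\gt(h-\alpha)\phi\rangle+R,\label{hess}\\
R&=2\xi gd\langle\phi,\gt\phi\rangle-4\,\mathrm{Re}\langle B\phi,Hu\rangle+CI(\dot{\gt},\dot{\gt})+2gI(\dot P,\dot{\gt})+O(\eta)N_0\|\phi\|_1^2 .
\end{align}
The last term accounts for $\sigma$ and for the distance to the GP solution at which $L_\pm$ are evaluated.

Since $N_0\gtrsim T$ we have $CT\lesssim g$, and Eq.~(\ref{equ}) gives $\|QHu\|\lesssim g$. Also $\|\dot P\|_*\lesssim\|\phi\|_1$ and $\|\gt\phi\|_1\lesssim T\|\phi\|$. By Eq.~(\ref{ent}), $\|\dot{\gt}\|_*\lesssim\sqrt{T\mathcal E}+T\|\phi\|$. Using Eq.~(\ref{E2}) and $gT=CTN_0$,
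\begin{equation}
|R|\lesssim CT\,\mathcal E+g\sqrt{T\mathcal E}\,\|\phi\|_1+\eta N_0\|\phi\|_1^2,\qquad\text{so}\qquad
|R|\le\tfrac12\mathcal E+O(\eta)N_0\|\phi\|_1^2 .
\end{equation}

It remains to bound the third term of Eq.~(\ref{hess}). Let $g_0$ be a small constant. For $g\le g_0$, the forms $h-\alpha$, $L_+$ and $L_-$ agree on $u^\perp$ up to $O(g_0+\eta)H_0$, and each is at least $cH_0$. By Eq.~(\ref{q}), $\gt(h-\alpha)\le qN_0(h-\alpha)$ with $q<1$. So $\ddot\Omega$ is positive definite.

For $g\ge g_0$ we use $0\le\gt(h-\alpha)\le T\le(CT/g_0)N_0$, so this term can be absorbed in the error. When $\Lambda>0$ we have $QL_+Q\gtrsim\Lambda\,QH_0Q$, so $\ddot\Omega$ is positive definite for $\Lambda\ge K\eta$ with $K$ large. When $\Lambda\le-K\eta$, take $B=0$ and let $\phi$ be the lowest eigenfunction of $QL_+Q$, projected orthogonally to $u$. This variation conserves $N$ and gives $\ddot\Omega=2N_0[\Lambda+O(\eta)]<0$.

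\end{document}
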